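\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{question}{Question}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{pct}{Parry's Comparison Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hK}{h_{\mathrm{Kr}}}
\newcommand{\hP}{h_{\mathrm{Pa}}}
\newcommand{\hPo}{h_{\mathrm{Po}}}

\begin{document}

\title{On Krengel entropy, Parry entropy and the spacing of returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are two classical notions of entropy for a conservative ergodic automorphism $T$ of an infinite measure space. Parry proved in 1969 that his entropy never exceeds that of Krengel, and it has been an open problem whether the two are always equal. We show that they are not. Every ergodic automorphism of a non-atomic probability space is induced by an infinite automorphism for which each set of finite positive measure is a one-sided generator. The latter has zero Parry entropy, while its Krengel entropy can be arbitrary. We then determine all possible values of the triple $(\hP(T),\hP(T^{-1}),\hK(T))$, and we construct a $K$-automorphism whose inverse has zero Parry entropy. The examples are towers with dispersed gaps, resembling the spacing shifts of Kwietniak and Oprocha.
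\end{abstract}

\maketitle

\section{Introduction}

Entropy was extended to transformations preserving an infinite measure in the late 1960s, in two different ways. Krengel \cite{Krengel} started from Abramov's formula. He defined $\hK(T)$ as the suitably normalized entropy of the map induced by $T$ on a set of finite measure. Parry \cite{ParryBook} started from the description of entropy as the information lost in one step by a non-invertible factor. He defined $\hP(T)$ as the supremum of $H(\cC\mid T^{-1}\cC)$ over all $\sigma$-finite $\sigma$-algebras $\cC$ with $T^{-1}\cC\subset\cC$. On a probability space both definitions give the Kolmogorov--Sinai entropy. For infinite measures the basic result is the following.

\begin{pct}{\cite{ParryBook}}
If $T$ is a conservative ergodic automorphism of a standard $\sigma$-finite measure space, then
\[
\hP(T)\le \hK(T).
\]
Equality holds if $T$ is quasi-finite, that is, if there is a set of finite positive measure whose partition according to the first return time has finite entropy.
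\end{pct}

\emph{Does equality hold without any assumption?} It took some forty years to find a transformation which is not quasi-finite. This was done by Aaronson and Park \cite{AP}. Janvresse, Meyerovitch, Roy and de la Rue \cite{JMRR} compared both entropies with a third one, the entropy of the Poisson suspension, and asked whether the three always coincide. Janvresse and de la Rue \cite{JR} separated the Poisson entropy from the other two, but in their example $\hP=\hK=0$. To our knowledge the original question has remained open (see also the survey \cite{DS}). It has a companion. Krengel entropy does not change when $T$ is replaced by $T^{-1}$, so one may ask: \emph{Is the same true of Parry entropy?}

We answer both questions in the negative. To this end we consider two properties of an automorphism $T$ of $(X,\cB,\mu)$:
\begin{description}
\item[$(\star)$] whenever $0<\mu(A)<\infty$, the sets $A,T^{-1}A,T^{-2}A,\ldots$ generate $\cB$.
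\item[$(\star\star)$] whenever $0<\mu(A)<\infty$, the sets $A,TA,T^{2}A,\ldots$ generate $\cB$.
\end{description}
We call $T$ \emph{forward determined} in the first case and \emph{backward determined} in the second. A forward determined automorphism has zero Parry entropy. Theorem~\ref{thm:main} says that every ergodic automorphism of a non-atomic probability space, whatever its entropy, is induced by an infinite automorphism with both properties. Theorem~\ref{thm:triples} says that the inequalities $\hP(T)\le\hK(T)$ and $\hP(T^{-1})\le\hK(T)$ are the only relations between these three numbers. Theorem~\ref{thm:K} gives a backward determined $K$-automorphism. Thus, in contrast with the finite case, the inverse of a $K$-automorphism need not be a $K$-automorphism.

The method has a counterpart in topological dynamics. To build a multi-transitive spacing shift which is not weakly mixing, Kwietniak and Oprocha \cite[Lemma~7]{KO} list all tuples of pairs of words available at a given stage. They join the words of each tuple across gaps reserved for that tuple, and they keep the resulting set of distances dispersed. A long distance in their shift therefore identifies the words for which it was introduced, even if its endpoints are moved within these words. The return times of our tower obey a similar rule. Replacing the base of the tower by another set of finite measure blurs the ends of a long gap and puts a few stray visits inside it, but the approximate length of the gap can still be seen. This length tells us a long piece of the past.

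Several earlier ideas are also involved. Storing the past in rare events is the mechanism behind Rokhlin's countable one-sided generators \cite{Rokhlin}; compare \cite{OW}. Krengel \cite{KrengelGen} showed that an infinite automorphism always has \emph{some} set which is a one-sided generator. Towers with rapidly growing heights are used in \cite{AP,JR}. What is needed here is a single code which can be read from \emph{every} set of finite positive measure. We construct it in Section~\ref{sec:code} and give the examples in Section~\ref{sec:examples}. Section~\ref{sec:poisson} contains remarks on Poisson entropy and a question which we leave open.

\section{Preliminaries}

All measure spaces $(X,\cB,\mu)$ are standard and $\sigma$-finite. Sets and $\sigma$-algebras are identified modulo null sets, and we discard invariant null sets when convenient. By an \emph{automorphism} we mean an invertible measure preserving transformation which is conservative and ergodic. It is \emph{infinite} if $\mu(X)=\infty$. We refer to \cite{Aaronson} for the basic theory, and we write $\N=\set{1,2,\ldots}$.

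If $0<\mu(A)<\infty$, then $T_A$ is the first return map to $A$, and $\mu_A$ is the normalized restriction of $\mu$ to $A$. The \emph{Krengel entropy}
\[
\hK(T)=\mu(A)\,h(T_A,\mu_A)
\]
does not depend on $A$ \cite{Krengel}. If $k(x)$ is the least $k\ge1$ with $T^{-k}x\in A$, then Kac's formula states that for every measurable $\varphi\ge0$
\begin{equation}\label{eq:kac}
\int_X\varphi\,d\mu=\int_A\sum_{i=1}^{k(x)}\varphi(T^{-i}x)\,d\mu(x).
\end{equation}

A $\sigma$-algebra $\cC\subset\cB$ is \emph{$\sigma$-finite} if the restriction of $\mu$ to $\cC$ is $\sigma$-finite. Such a $\sigma$-algebra is generated by a Borel map $\psi$ into a standard Borel space. The fibers of $\psi$ are the \emph{atoms} $[x]_\cC$, and $\mu$ disintegrates into probability measures $\mu_x^\cC$ carried by the atoms. For $\sigma$-finite $\cD\subset\cC$ we put
\[
I(\cC\mid\cD)(x)=-\log\mu_x^\cD([x]_\cC)\in[0,\infty],\qquad H_\mu(\cC\mid\cD)=\int_X I(\cC\mid\cD)\,d\mu.
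\]
If $\cD\subset\cC\subset\cE$, then $I(\cE\mid\cD)=I(\cE\mid\cC)+I(\cC\mid\cD)$ almost everywhere. For probability measures this is classical \cite{Rokhlin}, and the general case follows by cutting $X$ into $\cD$-measurable sets of finite measure. On a probability space, $H(\cC\mid\cD)$ is the supremum of $H(\beta\mid\cD)$ over finite $\cC$-measurable partitions $\beta$.

We call $\cC$ \emph{subinvariant} if $T^{-1}\cC\subset\cC$. In that case we may assume that $\psi(Tx)$ is a function of $\psi(x)$. The \emph{Parry entropy} is
\[
\hP(T)=\sup\set{H_\mu(\cC\mid T^{-1}\cC)\;:\;\cC\text{ is $\sigma$-finite and subinvariant}}.
\]
Following \cite{ParryK}, we say that $T$ is a \emph{$K$-automorphism} if there is a $\sigma$-finite subinvariant $\cC$ with $\bigvee_{t\ge0}T^t\cC=\cB$ and $\bigcap_{t\ge0}T^{-t}\cC=\set{\emptyset,X}$.

The next identity is the one behind Parry's inequality. We include the proof for completeness.

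\begin{lem}\label{lem:induce}
Let $\cC$ be $\sigma$-finite and subinvariant, let $A\in\cC$ have finite positive measure, and put $\cC_A=\set{C\in\cC: C\subset A}$. Then $T_A^{-1}\cC_A\subset\cC_A$ and
\[
H_\mu(\cC\mid T^{-1}\cC)=\mu(A)\,H_{\mu_A}(\cC_A\mid T_A^{-1}\cC_A).
\]
\end{lem}
\begin{proof}
Let $\psi$ generate $\cC$. The value $\psi(z)$ determines $\psi(T^tz)$ for all $t\ge0$, and it determines which of the points $T^tz$ lie in $A$. So for $z\in A$ it determines the first return time of $z$ and the value $\psi(T_Az)$. This proves the inclusion. It also shows that for $x\in A$ and $k=k(x)$
\[
\set{x'\in A:\psi(T_A^{-1}x')=\psi(T_A^{-1}x)}=\set{x'\in X:\psi(T^{-k}x')=\psi(T^{-k}x)}.
\]
In other words, $T_A\cC_A$ and $T^k\cC$ have the same atom at $x$. By the chain rule,
\[
I(T_A\cC_A\mid\cC_A)(x)=\sum_{i=1}^{k(x)}I(T^i\cC\mid T^{i-1}\cC)(x)=\sum_{i=1}^{k(x)}I(\cC\mid T^{-1}\cC)(T^{-i}x).
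\]
Now integrate over $A$, and use \eqref{eq:kac} and the $T_A$-invariance of $\mu_A$.
\end{proof}

From now on $S$ is an automorphism of a non-atomic probability space $(\Omega,P)$. Given a measurable \emph{roof} $r\colon\Omega\to\N$, the \emph{tower} over $S$ is the map
\[
T(\omega,k)=\begin{cases}(\omega,k+1),&\text{if }k+1<r(\omega),\\ (S\omega,0),&\text{if }k+1=r(\omega),\end{cases}
\]
of the space $X=\set{(\omega,k):0\le k<r(\omega)}$, where $\mu$ is the product of $P$ and the counting measure. The points with first coordinate $\omega$ form the \emph{column} over $\omega$. The tower is an automorphism, and $\mu(X)=\int r\,dP$. It induces $S$ on $\Omega\times\set{0}$, so
\begin{equation}\label{eq:krengel}
\hK(T)=h(S).
\end{equation}
The map $(\omega,k)\mapsto(\omega,r(\omega)-1-k)$ conjugates $T^{-1}$ to the tower over $S^{-1}$ with the same roof $r$. We call this the \emph{reversal} of the tower.

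\begin{lem}\label{lem:lift}
Let $\cF$ be a $\sigma$-algebra on $\Omega$ such that $S^{-1}\cF\subset\cF$ and $r$ is $\cF$-measurable. Let $\cC$ be generated by the sets $(E\times\set{k})\cap X$, where $E\in\cF$ and $k\ge0$. Then $\cC$ is $\sigma$-finite and subinvariant, and
\[
\hP(T)\ge H_\mu(\cC\mid T^{-1}\cC)=H_P(\cF\mid S^{-1}\cF).
\]
\end{lem}
\begin{proof}
The generating sets have finite measure, so $\cC$ is $\sigma$-finite. For $k\ge1$ the preimage of $(E\times\set{k})\cap X$ is $(E\cap\set{r>k})\times\set{k-1}$. The preimage of $E\times\set{0}$ is the union of the sets $(S^{-1}E\cap\set{r=k+1})\times\set{k}$. Hence $\cC$ is subinvariant. Apply Lemma~\ref{lem:induce} with $A=\Omega\times\set{0}$.
\end{proof}

For a partition $\gamma$ of $\Omega$ we write $\gamma(\omega)$ for the cell containing $\omega$. If $\cG$ is an $S$-invariant $\sigma$-algebra and $\gamma$ is a countable partition of finite entropy, we put
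\[
h(S,\gamma\mid\cG)=\lim_{J\to\infty}\frac1J H(\gamma^J\mid\cG),\qquad\text{where }\gamma^J=\bigvee_{i=0}^{J-1}S^{i}\gamma.
\]
The supremum over $\gamma$ is the \emph{relative entropy} $h(S\mid\cG)$. If $S=S_1\times S_2$ is a direct product and $\cG$ is generated by the first coordinate, then $h(S\mid\cG)=h(S_2)$. We will use the conditional Shannon--McMillan theorem.

\begin{thm}[{see \cite[Appendix B]{Downarowicz}}]\label{thm:SM}
For $\cG$ and $\gamma$ as above, $-\frac1J\log P^\cG_\omega(\gamma^J(\omega))$ converges in probability to $h(S,\gamma\mid\cG)$.
\end{thm}

\section{Dispersed gaps and reconstruction of the past}\label{sec:code}

In this section we define coded towers. Their two main properties, Theorems~\ref{thm:generator} and~\ref{thm:upper}, both follow from the reconstruction result, Theorem~\ref{thm:read}.

Put $N_n=10^n$. A sequence of sets $\Omega=M_0\supset M_1\supset M_2\supset\ldots$ is a \emph{marker sequence} if, along every orbit of $S$, the distance between consecutive visits to $M_n$ lies in $[N_n,4N_n]$. The construction of markers is standard. We recall it because we need to control their measurability.

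\begin{lem}\label{lem:markers}
Every non-atomic $\sigma$-algebra $\cF$ on $\Omega$ with $S^{-1}\cF\subset\cF$ contains a marker sequence.
\end{lem}
\begin{proof}
Suppose that $M_{n-1}\in\cF$ has been found, and put $q=14N_{n-1}$. Choose $B_0\in\cF$ with $0<P(B_0)<1/q$. Let $B\in\cF$ consist of the points of $B_0$ whose first return time to $B_0$ is at least $q$. By Kac's formula $P(B)>0$, and visits to $B$ are at least $q$ apart.

Let $M\in\cF$ be the set of $\omega$ for which $\min\set{i\ge1:S^i\omega\in B}$ is divisible by $q$. If $b<b'$ are consecutive visits of an orbit to $B$, then its visits to $M$ in $[b,b')$ are $b'-q,b'-2q,\ldots$. The earliest of them lies in $[b,b+q)$, and it is preceded by the visit at $b-q$. So the distances between consecutive visits to $M$ lie in $[q,2q)$.

Finally, let $M_n$ be the set of $\omega\in M_{n-1}$ such that $S^i\omega\in M$ for some $i\ge0$ smaller than the first return time of $\omega$ to $M_{n-1}$. Then $M_n\in\cF$. The visits to $M_n$ are obtained by moving each visit to $M$ back by less than $4N_{n-1}$. Therefore their distances lie between $q-4N_{n-1}=N_n$ and $2q+4N_{n-1}<4N_n$.
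\end{proof}

Fix a marker sequence. By Kac's formula $1/(4N_n)\le P(M_n)\le 1/N_n$. Hence the \emph{level}
\[
\lambda(\omega)=\max\set{n:\omega\in M_n}
\]
is integrable, and we may assume that it is finite everywhere. Fix also the following data:
\begin{itemize}
\item two sequences $(\xi_n)_{n\ge0}$ and $(\eta_n)_{n\ge0}$ of finite Borel partitions of $\Omega$, in which every term refines the previous one;
\item a Borel function $u\colon\Omega\to\Z$ with $0\le u\le\lambda$.
\end{itemize}
The function $u$ will be zero except in Section~\ref{sec:K}.

The \emph{record} of a point $\omega$ of level $n$ is the triple
\[
w(\omega)=\Big(n,\ \big(\xi_n(S^{-i}\omega)\big)_{i=0}^{5N_n},\ \big(\eta_n(S^{i}\omega)\big)_{i=0}^{5N_n}\Big).
\]
It consists of the level, a word read to the left, and a word read to the right. There are finitely many possible records of level $n$, and we list them as $w_{n,1},\ldots,w_{n,s_n}$. As in \cite{KO}, we reserve a separate gap for each entry of the list. Define
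\[
D_0=1,\qquad \rho(w_{n,i})=5iD_n,\qquad D_{n+1}=4N_{n+1}(5s_nD_n+n).
\]
Note that $(D_n)$ is increasing and $D_n\ge N_n>n$. The \emph{coded tower} given by our data is the tower $T$ over $S$ with the roof
\[
r(\omega)=\rho(w(\omega))+u(\omega).
\]
Its reversal is a coded tower over $S^{-1}$, with the same markers and with $(\xi_n)$ and $(\eta_n)$ interchanged.

\begin{lem}\label{lem:roof}
The roof of a coded tower has the following properties.
\begin{enumerate}[\upshape(i)]
\item If $\omega\notin M_n$, then $r(\omega)\le D_n/(4N_n)$. If $\omega\in M_n$, then $r(\omega)\ge5D_n$.
\item If $\omega,\omega'\in M_n$ and $|r(\omega)-r(\omega')|\le2D_n$, then $w(\omega)=w(\omega')$.
\item $\int r\,dP=\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\lambda(\omega)=m$, then $5D_m\le r(\omega)\le D_{m+1}/(4N_{m+1})$. Both bounds increase with $m$, and (i) follows.

For (ii), suppose that the records differ, and let $m\ge n$ be the larger of the two levels. If the levels are equal, then the two values of $\rho$ differ by at least $5D_m$. Otherwise one of these values is at least $5D_m$ and the other is at most $D_m$. Since $|u(\omega)-u(\omega')|\le m\le D_m$, in both cases
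\[
|r(\omega)-r(\omega')|\ge3D_m>2D_n.
\]

Finally, for every $n$ we have $r\ge N_n$ on $M_n\setminus M_{n+1}$, and this set has measure at least $1/(4N_n)-1/(10N_n)$. This gives (iii).
\end{proof}

Let $A\subset X$ be an arbitrary Borel set with $0<\alpha=\mu(A)<\infty$. We want to read the records from the set of visiting times
\[
V(x)=\set{t\ge0\;:\;T^tx\in A}.
\]
Let $f(\omega)$ be the number of points of $A$ in the column over $\omega$, so that $\int f\,dP=\alpha$. Put $F_J(\omega)=\sum_{j=0}^{J-1}f(S^j\omega)$. We say that $x=(\omega,k)$ is \emph{regular} if $F_J(\omega)/J\to\alpha$. By the ergodic theorem for $S$, the regular points form a Borel set of full measure. Let
\[
j_n(\omega)=\min\set{j\ge0:S^j\omega\in M_n}.
\]
This sequence is non-decreasing, it tends to infinity, and $j_n(\omega)<4N_n$. We compare it with two quantities which depend only on the set $V(x)$:
\begin{align*}
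\kappa_n(x)&=\#\big(V(x)\cap[0,D_n)\big),\\
\tau_n(x)&=\inf\set{t\in\Z\;:\;t\ge D_n\ \text{ and }\ \#\big(V(x)\cap[t,t+D_n)\big)\ge\alpha N_n/2}.
\end{align*}

\begin{lem}\label{lem:see}
Let $x=(\omega,k)$ be regular, and write $j_n=j_n(\omega)$. Then, as $n\to\infty$,
\begin{enumerate}[\upshape(i)]
\item $f(S^{j_n}\omega)=o(N_n)$;
\item $\kappa_n(x)=\alpha j_n+o(N_n)$;
\item $|\tau_n(x)-r(S^{j_n}\omega)|\le D_n$ for all sufficiently large $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $F_J=F_J(\omega)$. Regularity implies that
\begin{equation}\label{eq:uniform}
\max_{0\le J\le5N_n}|F_J-\alpha J|=o(N_n).
\end{equation}
Since $f(S^{j_n}\omega)=F_{j_n+1}-F_{j_n}$, this gives (i).

Put $t_i=r(\omega)+\ldots+r(S^{i-1}\omega)-k$. The orbit of $x$ passes through the column over $S^i\omega$, which we call column $i$, during the time interval $[t_i,t_{i+1})$. Let $n>\lambda(\omega)$, and put $j=j_n\ge1$ and $g=r(S^j\omega)$. None of the points $\omega,\ldots,S^{j-1}\omega$ lies in $M_n$, and $j<4N_n$. So Lemma~\ref{lem:roof}(i) yields
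\begin{equation}\label{eq:times}
0<t_j\le D_n\qquad\text{and}\qquad t_{j+1}=t_j+g>5D_n.
\end{equation}
Consequently $F_j-f(\omega)\le\kappa_n(x)\le F_{j+1}$, and (ii) follows from \eqref{eq:uniform}.

The points $S^{j+1}\omega,\ldots,S^{j+N_n-1}\omega$ also lie outside $M_n$. By Lemma~\ref{lem:roof}(i), the orbit passes through all of columns $j+1,\ldots,j+N_n-1$ within $[t_{j+1},t_{j+1}+D_n)$. By \eqref{eq:uniform}, the number of points of $A$ in these columns is
\[
F_{j+N_n}-F_{j+1}=\alpha N_n+o(N_n).
\]
Hence $\tau_n(x)\le t_{j+1}$ for large $n$. On the other hand, if $D_n\le t\le t_{j+1}-D_n$, then $[t,t+D_n)\subset[t_j,t_{j+1})$. By (i), for large $n$ this interval contains fewer than $\alpha N_n/2$ elements of $V(x)$. Therefore
\[
t_{j+1}-D_n<\tau_n(x)\le t_{j+1}.
\]
Together with \eqref{eq:times} this proves (iii).
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{eq:standing}
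M_n\text{ is a union of cells of }\xi_n\text{ for every }n.
\end{equation}
We write $\pi(\omega)=\big(\xi_n(S^i\omega)\big)_{n\ge0,\,i\in\Z}$, and we let $\cG$ be the $S$-invariant $\sigma$-algebra generated by $\pi$.

\begin{thm}\label{thm:read}
If $x=(\omega,k)$ and $x'=(\omega',k')$ are regular and $V(x)=V(x')$, then $\pi(\omega)=\pi(S^d\omega')$ for some $d\in\Z$.
\end{thm}
\begin{proof}
Write $j_n=j_n(\omega)$, $j'_n=j_n(\omega')$ and $d_n=j_n'-j_n$. Since $\kappa_n(x)=\kappa_n(x')$, Lemma~\ref{lem:see}(ii) gives
\begin{equation}\label{eq:drift}
d_n=o(N_n).
\end{equation}
Since $\tau_n(x)=\tau_n(x')$, Lemmas~\ref{lem:see}(iii) and~\ref{lem:roof}(ii) show that $S^{j_n}\omega$ and $S^{j_n'}\omega'$ have the same record for all large $n$. The level of this record is at least $n$, and $j_n-5N_n<-N_n$. Thus for all large $n$
\begin{equation}\label{eq:window}
\xi_n(S^i\omega)=\xi_n(S^{i+d_n}\omega')\qquad\text{for }-N_n\le i\le j_n.
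\end{equation}

We claim that $d_n$ is eventually constant. Apply \eqref{eq:window} with $n+1$ in place of $n$ and with $i=j_n$. The set $M_n$ is a union of cells of $\xi_{n+1}$, so $S^{j_n+d_{n+1}}\omega'\in M_n$. We also have $S^{j_n+d_n}\omega'=S^{j_n'}\omega'\in M_n$. Distinct visits to $M_n$ are at least $N_n$ apart. But \eqref{eq:drift} and $N_{n+1}=10N_n$ imply that $|d_{n+1}-d_n|<N_n$ for large $n$. Hence $d_{n+1}=d_n$, as claimed.

Let $d$ be the eventual value of $d_n$. The intervals in \eqref{eq:window} exhaust $\Z$, and the partitions $\xi_n$ refine one another. So $\pi(\omega)=\pi(S^d\omega')$.
\end{proof}

\begin{thm}\label{thm:generator}
If a coded tower $T$ satisfies \eqref{eq:standing} and $\pi$ is injective, then $T$ is forward determined.
\end{thm}
\begin{proof}
Fix $A$ with $0<\mu(A)<\infty$. We show that $V$ is injective on the regular points. Suppose that $x=(\omega,k)$ and $x'$ are regular and $V(x)=V(x')$. By Theorem~\ref{thm:read} they lie on one orbit of $T$. Interchanging them if necessary, we have $x'=T^\theta x$ with $\theta\ge0$.

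Assume that $\theta>0$. Then for $t\ge0$ we have $t\in V(x)$ if and only if $t+\theta\in V(x)$. Since $V(x)\ne\emptyset$, every interval of $\theta$ non-negative integers meets $V(x)$. On the other hand, the orbit of $x$ spends at least $5D_n\ge N_n$ consecutive steps in the column over $S^{j_n(\omega)}\omega$ when $n$ is large. By Lemma~\ref{lem:see}(i) it visits $A$ only $o(N_n)$ times there. This is a contradiction, so $x'=x$.

Thus $V$, viewed as a Borel map into the space of zero-one sequences, is injective on a Borel set of full measure. By the Lusin--Souslin theorem it generates $\cB$ modulo null sets. Its coordinates are the indicator functions of the sets $T^{-t}A$, $t\ge0$, which completes the proof.
\end{proof}

If $\pi$ is not injective, then the visits to $A$ determine $\pi(\omega)$ only up to a shift. This ambiguity does not contribute to the entropy.

\begin{thm}\label{thm:upper}
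If a coded tower $T$ satisfies \eqref{eq:standing}, then $\hP(T)\le h(S\mid\cG)$.
\end{thm}
\begin{proof}
We may assume that $h=h(S\mid\cG)$ is finite. Let $\cC$ be $\sigma$-finite and subinvariant. Choose $A\in\cC$ with $0<\alpha=\mu(A)<\infty$, and put $U=T_A$. Entropies on $A$ are taken with respect to $\mu_A$. By Lemma~\ref{lem:induce} it suffices to show that
\begin{equation}\label{eq:goal}
H(\beta\mid U^{-1}\cC_A)\le h/\alpha
\end{equation}
for every finite $\cC_A$-measurable partition $\beta$ of $A$.

Put $\beta_m=U\beta\vee\ldots\vee U^m\beta$. The cell $\beta_m(x)$ is determined by the $\beta$-cells of $U^{-1}x,\ldots,U^{-m}x$. Both $\cC_A$ and the cells of $\beta_{i-1}$ are contained in $U^{i-1}\cC_A$, so
\begin{equation}\label{eq:lower}
H(\beta_m\mid\cC_A)\ge\sum_{i=1}^mH(U^i\beta\mid U^{i-1}\cC_A)=m\,H(\beta\mid U^{-1}\cC_A).
\end{equation}
Fix $\varepsilon>0$. We bound the left-hand side from above in three steps.

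\emph{Step 1.} The map $V$ is $\cC$-measurable. So for almost every $x\in A$ the measure $\mu_x^\cC$ is carried by regular points $x'=(\omega',k')$ with $V(x')=V(x)$. By Theorem~\ref{thm:read}, the distribution of $\pi(\omega')$ under $\mu_x^\cC$ is carried by a countable set. Let $Z_K(x)$ be the set of points to which this distribution gives mass at least $1/K$. This set has at most $K$ elements and depends on $x$ in a $\cC$-measurable way. We can fix $K$ so large that
\[
\mu_A\set{x=(\omega,k):\pi(\omega)\in Z_K(x)}>1-\varepsilon.
\]

\emph{Step 2.} To each $\omega$ assign the word of length $f(\omega)$ which lists, from bottom to top, the $\beta$-cells of the points of $A$ in the column over $\omega$. Let $\gamma$ be the partition of $\Omega$ according to this word. The integer valued function $f\ge0$ has finite mean, hence finite entropy $H(f)$. Therefore
\[
H_P(\gamma)\le H(f)+\alpha\log\#\beta<\infty.
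\]
For a value $z$ of $\pi$, let $\cL_J(z)$ be the set of cells of $\gamma^J$ whose conditional probability given $\pi=z$ is at least $e^{-(h+\varepsilon)J}$. Then $\#\cL_J(z)\le e^{(h+\varepsilon)J}$. Put $J=\lceil(1+\varepsilon)m/\alpha\rceil$ and consider the conditions
\begin{equation}\label{eq:good}
\gamma^J(\omega)\in\cL_J(\pi(\omega)),\qquad \sum_{i=1}^{J-1}f(S^{-i}\omega)\ge m,\qquad f(\omega)\le m.
\end{equation}
By Theorem~\ref{thm:SM} and the ergodic theorem, they hold with $P$-probability tending to one as $m\to\infty$. The projection of $\mu_A$ to $\Omega$ is absolutely continuous with respect to $P$, so their $\mu_A$-probability tends to one as well.

\emph{Step 3.} Suppose that $x=(\omega,k)\in A$ satisfies \eqref{eq:good}. Then $U^{-1}x,\ldots,U^{-m}x$ lie in the columns over $S^{-J+1}\omega,\ldots,\omega$. Hence $\beta_m(x)$ is determined by $\gamma^J(\omega)$ and by the position of $x$ among the at most $m$ points of $A$ in its own column. Combining this with Step~1, we see that for large $m$ and for $x$ outside a set of $\mu_A$-measure $2\varepsilon$, the cell $\beta_m(x)$ belongs to a $\cC_A$-measurable list of at most $Kme^{(h+\varepsilon)J}$ cells. It follows that
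\[
H(\beta_m\mid\cC_A)\le\log2+\log(Km)+(h+\varepsilon)J+2\varepsilon m\log\#\beta.
\]
We use \eqref{eq:lower}, divide by $m$, and let $m\to\infty$ to get
\[
H(\beta\mid U^{-1}\cC_A)\le(1+\varepsilon)(h+\varepsilon)/\alpha+2\varepsilon\log\#\beta.
\]
As $\varepsilon$ was arbitrary, \eqref{eq:goal} follows.
\end{proof}

\section{Parry entropy and Krengel entropy}\label{sec:examples}

We return to the problem left by Parry's theorem (see \cite{JMRR}).

\begin{question}
Is $\hP(T)=\hK(T)$ for every infinite automorphism $T$?
\end{question}

We give three kinds of counterexamples. All of them are coded towers, so they are infinite by Lemma~\ref{lem:roof}(iii).

\subsection{Examples with zero Parry entropy and arbitrary Krengel entropy}

\begin{thm}\label{thm:main}
For every ergodic automorphism $S$ of a non-atomic probability space there is an infinite tower $T$ over $S$ which is both forward and backward determined. It satisfies
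\[
\hP(T)=\hP(T^{-1})=0\qquad\text{and}\qquad\hK(T)=h(S).
\]
\end{thm}
\begin{proof}
Take any marker sequence. Choose a refining sequence $(\xi_n)$ of finite partitions which separates the points of $\Omega$ and satisfies \eqref{eq:standing}. Put $\eta_n=\xi_n$ and $u=0$, and let $T$ be the coded tower. Theorem~\ref{thm:generator} applies to $T$ and to its reversal, so $T$ is forward and backward determined.

Let $\cC$ be $\sigma$-finite and subinvariant. It contains a set $A$ of finite positive measure, and with it all the sets $T^{-t}A$, $t\ge0$. Hence $\cC=\cB=T^{-1}\cC$, and $H_\mu(\cC\mid T^{-1}\cC)=0$. The same argument works for $T^{-1}$. The last equality is \eqref{eq:krengel}.
\end{proof}

\subsection{Examples with prescribed entropies}

We now code different parts of the base on different sides of the gaps.

\begin{thm}\label{thm:triples}
Let $a,a',b\in[0,\infty]$. There is an infinite automorphism $T$ with
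\[
\hP(T)=a,\qquad\hP(T^{-1})=a',\qquad\hK(T)=b
\]
if and only if $a\le b$ and $a'\le b$.
\end{thm}
\begin{proof}
The conditions are necessary by Parry's theorem, since $\hK(T^{-1})=\hK(T)$.

For the converse we may assume that $a\le a'$, because $T$ can be replaced by $T^{-1}$. Choose $c_1,c_2,c_3\in[0,\infty]$ with
\[
a=c_1,\qquad a'=c_1+c_2,\qquad b=c_1+c_2+c_3.
\]
Let $B_i$ be a two-sided Bernoulli shift of entropy $c_i$ whose alphabet is a subset of $\N$ (a single letter if $c_i=0$). Let $R$ be an irrational rotation of the circle. Then
\[
S=R\times B_1\times B_2\times B_3
\]
is ergodic and has entropy $b$. We write its points as $\omega=(z,y^1,y^2,y^3)$, where $y^i=(y^i_j)_{j\in\Z}$.

By Lemma~\ref{lem:markers} there is a marker sequence which depends on $z$ only. Let $\eta_n$ be the partition according to the dyadic arc of length $2^{-n}$ containing $z$ and the numbers $\min\set{\lambda(\omega),n}$ and $\min\set{y^3_0,n}$. Let $\xi_n$ be the refinement of $\eta_n$ according to $\min\set{y^2_0,n}$. Put $u=0$, and let $T$ be the coded tower. By \eqref{eq:krengel} we have $\hK(T)=b$.

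The invariant $\sigma$-algebra generated by $(\xi_n)$ is that of $(z,y^2,y^3)$. The one generated by $(\eta_n)$ is that of $(z,y^3)$. Theorem~\ref{thm:upper}, applied to $T$ and to its reversal, gives
\[
\hP(T)\le c_1\qquad\text{and}\qquad\hP(T^{-1})\le c_1+c_2.
\]

For the opposite inequalities, note that the roof $r$ depends only on $z$, $y^3$ and $(y^2_j)_{j\le0}$. Let $\cF$ be generated by $z$, $y^2$, $y^3$ and $(y^1_j)_{j\ge0}$. Then $S^{-1}\cF\subset\cF$, and Lemma~\ref{lem:lift} gives
\[
\hP(T)\ge H_P(\cF\mid S^{-1}\cF)=H(y^1_0)=c_1.
\]
Let $\cF'$ be generated by $z$, $y^3$ and $(y^1_j,y^2_j)_{j\le0}$. Then $S\cF'\subset\cF'$, and the same lemma applied to the reversal gives
\[
\hP(T^{-1})\ge H_P(\cF'\mid S\cF')=H(y^1_0,y^2_0)=c_1+c_2.\qedhere
\]
\end{proof}

\subsection{A $K$-automorphism whose inverse has zero Parry entropy}\label{sec:K}

Here the gaps code only the future. We add a small random perturbation to the roof, which plays the part of aperiodicity in the coupling proof of the renewal theorem.

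\begin{thm}\label{thm:K}
There is an infinite $K$-automorphism $T$ of finite Krengel entropy which is backward determined. In particular, $\hP(T^{-1})=0$, and $T^{-1}$ is not a $K$-automorphism.
\end{thm}
\begin{proof}
Let $v=(v_j)_{j\in\Z}$ be a sequence of independent fair bits. By Lemma~\ref{lem:markers}, the shift on such sequences has a marker sequence which depends only on $(v_j)_{j\ge0}$. Let $\lambda_j$ be the level of the $j$-th shift of $v$. It is a function of $(v_i)_{i\ge j}$. Given $v$, choose independent random variables $u_j$, with $u_j$ uniformly distributed on $\set{0,\ldots,\lambda_j}$.

Let $S$ be the shift on the space $(\Omega,P)$ of sequences $\omega=(\omega_j)_{j\in\Z}$, where $\omega_j=(v_j,u_j)$. It is a factor of an independent process, so it is ergodic. Its entropy is finite because $u_0\le\lambda_0$ has finite mean. We regard the markers as subsets of $\Omega$.

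Let each $\xi_n$ be trivial. Let $\eta_n$ be the partition which specifies $v_0$ and $\min\set{\lambda_0,n}$, and which specifies $u_0$ only when $\lambda_0<n$. Put $u(\omega)=u_0$, and let $T$ be the coded tower. The partitions $\eta_n$ are finite and refine one another, $M_n$ is a union of cells of $\eta_n$, and the translates of the $\eta_n$ separate points. By Theorem~\ref{thm:generator} applied to the reversal, $T$ is backward determined. Thus $\cB$ is the only $\sigma$-finite $\sigma$-algebra which is subinvariant for $T^{-1}$. This gives both assertions about $T^{-1}$.

It remains to prove that $T$ is a $K$-automorphism. Let $\cC$ be generated by
\[
\psi(\omega,k)=\big((\omega_j)_{j\ge0},k\big).
\]
The roof depends only on $(\omega_j)_{j\ge0}$, so $\cC$ is $\sigma$-finite and subinvariant by Lemma~\ref{lem:lift}. The maps $\psi\circ T^{-t}$, $t\ge0$, separate points, so $\bigvee_{t\ge0}T^t\cC=\cB$.

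Let $\varphi$ be a bounded function measurable with respect to $\bigcap_{t\ge0}T^{-t}\cC$. There is a set $X_0$ of full measure on which $\varphi$ is a function of $\psi\circ T^t$ for every $t\ge0$. We will show that $\varphi\circ T=\varphi$. Since $T$ is ergodic, this implies that $\varphi$ is constant.

Define $\Phi_n\colon\Omega\to\Omega$ as follows. For $j=j_n(\omega)$ replace $u_j$ by $u_j-1$ modulo $\lambda_j+1$, and leave all other coordinates unchanged. The index $j$ depends only on $v$, so $\Phi_n$ preserves $P$. Since $j_n\to\infty$, approximation by functions of finitely many coordinates shows that
\begin{equation}\label{eq:weak}
g\circ\Phi_n\to g\quad\text{in }L^1(P)\qquad\text{for every }g\in L^1(P).
\end{equation}

Let $G_n$ be the set of $\omega\notin M_n$ with $u_{j}\ge1$ for $j=j_n(\omega)$. Then
\[
P(G_n)\ge1-\frac1{N_n}-\frac1{n+1}.
\]
Take $\omega\in G_n$, so that $j\ge1$. For $0\le i\le j$ we have $\lambda_i\le\lambda_j$. By the choice of the partitions, the record of $S^i\omega$ does not involve $u_j$. So on passing from $\omega$ to $\Phi_n\omega$ the heights of columns $0,\ldots,j-1$ stay the same, and the height of column $j$ decreases by one. Consequently, for $0\le k<r(\omega)$ the orbits of $(\Phi_n\omega,k)$ and of $T(\omega,k)$ reach the bottom of column $j+1$ at the same time. At that time they have the same image under $\psi$. Almost surely both points lie in $X_0$, so
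\begin{equation}\label{eq:couple}
\varphi(\Phi_n\omega,k)=\varphi(T(\omega,k))\qquad\text{for almost every }\omega\in G_n\text{ with }r(\omega)>k.
\end{equation}

Fix $k$. Apply \eqref{eq:weak} to the function $g$ which equals $\varphi(\omega,k)$ on $\set{r>k}$ and vanishes elsewhere. As $P(G_n)\to1$, we conclude from \eqref{eq:couple} that $\varphi(\omega,k)=\varphi(T(\omega,k))$ for almost every $\omega$ with $r(\omega)>k$. This holds for every $k$, and the proof is complete.
\end{proof}

\section{Factors and Poisson entropy}\label{sec:poisson}

The automorphisms of Theorems~\ref{thm:main} and~\ref{thm:K} have no proper $\sigma$-finite factors, since such a factor contains a set of finite positive measure together with all its images. This bears on the infinite version of the Rokhlin--Sinai theorem. Call $T$ \emph{remotely infinite} if there is a $\sigma$-finite subinvariant $\cC$ such that $\bigvee_{t\ge0}T^t\cC=\cB$ and $\bigcap_{t\ge0}T^{-t}\cC$ contains no set of finite positive measure. By \cite{JMRR}, a quasi-finite automorphism either is remotely infinite or has a maximal $\sigma$-finite factor of zero entropy. If $h(S)>0$, then the tower of Theorem~\ref{thm:main} is not remotely infinite, and it has no $\sigma$-finite factor of zero Krengel entropy. So, for Krengel entropy, quasi-finiteness cannot be dropped from this alternative.

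It was already known that an invariant which cannot tell $T$ from $T^{-1}$ on a probability space may do so in infinite measure. Clancy et al.\ \cite{Clancy} and Danilenko \cite{Danilenko} constructed rank-one automorphisms for which $T\times T$ is ergodic and $T\times T^{-1}$ is not. Theorems~\ref{thm:triples} and~\ref{thm:K} show that Parry entropy and the $K$-property also detect the direction of time.

The \emph{Poisson entropy} $\hPo(T)$ is the Kolmogorov--Sinai entropy of the Poisson suspension of $T$. It is proved in \cite{JMRR} that $\hP(T)\le\hPo(T)$, and that all three entropies agree for quasi-finite automorphisms. The example of \cite{JR} has $\hP=\hK=0<\hPo$. Together with Theorem~\ref{thm:main}, it shows that no two of the three entropies coincide in general. We have not computed the Poisson entropy of coded towers, and our results do not decide the one remaining comparison.

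\begin{question}
Is $\hK(T)\le\hPo(T)$ for every infinite automorphism $T$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Aaronson}
J.~Aaronson, \emph{An introduction to infinite ergodic theory}, Mathematical Surveys and Monographs 50, Amer. Math. Soc., 1997.

\bibitem{AP}
J.~Aaronson and K.~K.~Park, \emph{Predictability, entropy and information of infinite transformations}, Fund. Math. \textbf{206} (2009), 1--21.

\bibitem{Clancy}
J.~Clancy, R.~Friedberg, I.~Kasmalkar, I.~Loh, T.~P\u{a}durariu, C.~E.~Silva and S.~Vasudevan, \emph{Ergodicity and conservativity of products of infinite transformations and their inverses}, arXiv:1408.2445.

\bibitem{Danilenko}
A.~I.~Danilenko, \emph{Finite ergodic index and asymmetry for infinite measure preserving actions}, arXiv:1412.4257.

\bibitem{DS}
A.~I.~Danilenko and C.~E.~Silva, \emph{Ergodic theory: nonsingular transformations}, in: Encyclopedia of Complexity and Systems Science, Springer, 2009.

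\bibitem{Downarowicz}
T.~Downarowicz, \emph{Entropy in dynamical systems}, New Mathematical Monographs 18, Cambridge University Press, 2011.

\bibitem{JMRR}
\'E.~Janvresse, T.~Meyerovitch, E.~Roy and T.~de~la~Rue, \emph{Poisson suspensions and entropy for infinite transformations}, Trans. Amer. Math. Soc. \textbf{362} (2010), 3069--3094.

\bibitem{JR}
\'E.~Janvresse and T.~de~la~Rue, \emph{Zero Krengel entropy does not kill Poisson entropy}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{48} (2012), 368--376.

\bibitem{Krengel}
U.~Krengel, \emph{Entropy of conservative transformations}, Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{7} (1967), 161--181.

\bibitem{KrengelGen}
U.~Krengel, \emph{Transformations without finite invariant measure have finite strong generators}, in: Contributions to Ergodic Theory and Probability, Lecture Notes in Math. 160, Springer, 1970, 133--157.

\bibitem{KO}
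D.~Kwietniak and P.~Oprocha, \emph{On weak mixing, minimality and weak disjointness of all iterates}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 1661--1672.

\bibitem{OW}
D.~S.~Ornstein and B.~Weiss, \emph{Every transformation is bilaterally deterministic}, Israel J. Math. \textbf{21} (1975), 154--158.

\bibitem{ParryK}
W.~Parry, \emph{Ergodic and spectral analysis of certain infinite measure preserving transformations}, Proc. Amer. Math. Soc. \textbf{16} (1965), 960--966.

\bibitem{ParryBook}
W.~Parry, \emph{Entropy and generators in ergodic theory}, W.~A.~Benjamin, 1969.

\bibitem{Rokhlin}
V.~A.~Rokhlin, \emph{Lectures on the entropy theory of measure-preserving transformations}, Russian Math. Surveys \textbf{22} (1967), no.~5, 1--52.

\end{thebibliography}

\end{document}
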